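\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title[Loss of Compactness in Forced Damped Waves]{Hidden Modes, Lattice Sampling, and Loss of Compactness in Periodically Forced Damped Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

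\begin{document}

\begin{abstract}
We study the wave equation $u_{tt}-\Delta u+g(u_t)=f$ on a bounded domain of $\R^N$, where $g$ is nondecreasing and Lipschitz and $f\in C(\R;L^2)$ is periodic in time. A problem of Haraux, dated 1978, asks whether every solution of bounded energy has a precompact orbit.

We show that the answer is yes for $N=1$ and no for every $N\ge2$. For each nontrivial $g$ that vanishes near the origin, we construct a domain and an arbitrarily small periodic force for which all solutions are bounded, while an open set of them sends a fixed amount of energy to infinite frequency. The domain is a rectangle with slits for $N=2$, a box with one crack for $N=3$, and a Lipschitz polyhedron for $N\ge4$. The construction stacks bouncing-ball modes that are almost invisible to the damping and whose frequencies are sampled by the period.
\end{abstract}

\subjclass[2020]{35B15, 35B40, 35L71, 35P05, 47H20}
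\keywords{periodic forcing, monotone damping, precompact orbits, almost periodicity, bouncing-ball modes}
\maketitle

\section{Introduction}\label{sec:intro}

A membrane that is shaken periodically and slowed by friction is expected to settle into a recurrent motion. Two things could prevent this. The energy may grow without bound, which is resonance. Or the energy may stay bounded while it migrates to ever shorter wavelengths. The second possibility has no counterpart in finite dimensions, and it is the subject of this paper.

On a bounded domain $\Om\subset\R^N$, consider
\begin{equation}\label{eq:main}
u_{tt}-\Delta u+g(u_t)=f(t,x)\quad\text{in }(0,\infty)\times\Om,\qquad u=0\quad\text{on }\partial\Om .
\end{equation}
Haraux's list of open problems contains the following question, which he dates to 1978 \cite[Problem 1.2]{HarauxList}.\footnote{The printed statement has ``nonincreasing''. The accompanying examples $cv^3$ and $v^+$, and the setting of monotone operators, show that the dissipative sign is meant.}
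\begin{quote}
\emph{Let $g$ be nondecreasing and Lipschitz, and let $f:\R\to L^2(\Om)$ be continuous and periodic. If a solution of \eqref{eq:main} is bounded in $H^1_0(\Om)\times L^2(\Om)$, is its orbit precompact there?}
\end{quote}
Precompact orbits of \eqref{eq:main} are asymptotically almost periodic \cite{HarauxJDE}. The question is therefore whether resonance is the only obstruction to recurrence.

{\bf We answer it in every dimension.} The answer is positive for the string. This includes $g(v)=v^+$, the case that \cite{HarauxList} singles out as already nontrivial. The answer is negative for every $N\ge2$.

The counterexample rests on an idea of Muha, Schwarzacher and Webster \cite{MSW}, who produce resonance in a linear heat-wave system. They find bouncing-ball modes that the damping hardly sees, bring infinitely many of their frequencies very close to the lattice $\frac{2\pi}T\Z$, and stack small contributions, one for each mode, into a single periodic force. We use the same three ingredients for another purpose. Our force does not feed the hidden modes. It switches the damping on in small regions, which are placed so that \emph{the cheapest way for a wave to avoid them is to turn into the next hidden mode}. Each such transfer costs almost no energy, and infinitely many take place.

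\subsection{Terminology and basic facts}
All functions are real-valued, and $\norm\cdot$ and $\ip\cdot\cdot$ refer to $L^2$. The energy space is $H=H^1_0(\Om)\times L^2(\Om)$. Capital letters denote states, so that $U=(u,u_t)$ and $\norm U_H^2=\norm{\nabla u}^2+\norm{u_t}^2$. Throughout, $g$ is nondecreasing with Lipschitz constant $L>0$.

For $f\in L^1_{\rm loc}(\R;L^2(\Om))$, each initial state gives a unique mild solution $U\in C([0,\infty);H)$. Solutions $u,\tilde u$ with forces $f,\tilde f$ satisfy
\begin{equation}\label{eq:energy}
\frac12\frac d{dt}\norm{U-\tilde U}_H^2+\ip{g(u_t)-g(\tilde u_t)}{u_t-\tilde u_t}=\ip{f-\tilde f}{u_t-\tilde u_t}.
\end{equation}
In particular, the distance between two solutions with the same force is nonincreasing. A \emph{free wave} is a solution with $g=0$ and $f=0$. Expansion in eigenfunctions shows that free waves have precompact orbits.

\subsection{Literature review}
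If $f$ does not depend on time, all orbits are precompact by the theory of Dafermos and Slemrod \cite{DS}. For time-dependent forces, Amerio and Prouse \cite{AP} obtained compactness from regularity of $f$ and strong coercivity of $g$; see also \cite{BH}. Haraux \cite{HarauxEdin} showed that bounded orbits are precompact when $g^{-1}$ is uniformly continuous, and nonlocal dampings are treated in \cite{ABH}. At the other extreme, the answer is positive for $g=0$. The cases in between are left open in \cite{HarauxList}. We know of no earlier counterexample, and of no result covering all Lipschitz $g$ in any dimension. The recent papers \cite{GMW,LR,MSW} on weak damping concern periodic solvability and resonance.

For abstract contractions of a Hilbert space, bounded orbits need not be precompact. The examples of Genel and Lindenstrauss \cite{GL}, Baillon \cite{Baillon} and Hundal \cite{Hundal} move a vector through an orthonormal sequence in small steps, and we borrow this geometry. In those examples the operator is designed for the purpose. In \eqref{eq:main} the damping is prescribed and acts pointwise, and the difficulty is to realize the same motion under this constraint.

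\subsection{Principal example: Damping with a dead zone}
We say that $g$ has a \emph{dead zone} if it vanishes near $0$ but not identically. An example is $g(v)=(v-1)^+$; smooth odd examples exist as well. Suppose that $p$ is a periodic solution for this $g$, with $p_t\le1$. Then $w=u-p$ solves
\[
w_{tt}-\Delta w+\bigl(w_t-(1-p_t)\bigr)^+=0 .
\]
Where $p_t=0$, small waves move freely. Where $p_t$ is close to $1$, the damping slowly enforces an approximate constraint $w_t\le0$. A narrow spike in $p_t$ thus acts as a one-sided obstacle for the velocity. When $N\ge2$ such a spike costs arbitrarily little force, and the narrower it is, the later it takes effect.

\section{Cascades and main results}\label{sec:results}

\begin{definition}
A solution of \eqref{eq:main} is a \emph{cascade} if its orbit $\{U(t):t\ge0\}$ is bounded in $H$ but not precompact.
\end{definition}

A cascade is not asymptotically almost periodic, since asymptotically almost periodic functions have precompact range.

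\begin{theorem}[No cascades on a string]\label{thm:string}
Let $\Om$ be a bounded interval, and let $f\in L^1_{\rm loc}(\R;L^2(\Om))$ be $T$-periodic. For every bounded solution $u$ of \eqref{eq:main} there are a $T$-periodic solution $p$ and a free wave $z$ such that
\[
\norm{U(t)-P(t)-Z(t)}_H\to0\qquad\text{as }t\to\infty .
\]
In particular, the orbit of $u$ is precompact.
\end{theorem}

\begin{theorem}[Cascades in higher dimensions]\label{thm:cascade}
Let $N\ge2$ and $T>0$, and let $g$ have a dead zone. There are a bounded domain $\Om\subset\R^N$ and a $T$-periodic $f\in C(\R;L^2(\Om))$, with $\sup_t\norm{f(t)}$ as small as we wish, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item equation \eqref{eq:main} has a $T$-periodic solution, and all its solutions are bounded;
\item every solution that starts in a certain open ball of $H$ is a cascade.
\end{enumerate}
For $N=2$, the domain is a rectangle minus countably many parallel slits, which accumulate only at its boundary. For $N=3$, it is a box minus one rectangular crack. For $N\ge4$, it is a Lipschitz polyhedron.

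The force is $C^\infty$ on $\R\times\Om$ except at one point in each period. Its space-time derivatives of order at most $N/2-1$ belong to $C(\R;L^2(\Om))$.
\end{theorem}

\subsection{Reduction to a periodic background}
Both proofs measure a solution against a periodic one. The following standard lemma is the nonlinear form of the Massera principle used in \cite{MSW}.

\begin{lemma}[Bounded $\Leftrightarrow$ periodically solvable]\label{lem:massera}
Let $f$ be $T$-periodic. If \eqref{eq:main} has a bounded solution, then it has a $T$-periodic solution $p$. Given such a $p$ and any solution $u$, put $w=u-p$ and $F=g(u_t)-g(p_t)$. Then $\norm{W(t)}_H$ is nonincreasing, and
\begin{equation}\label{eq:diss}
\int_0^\infty\norm{F(t)}^2\,dt\le\frac L2\norm{W(0)}_H^2 .
\end{equation}
If $z$ is the free wave with $Z(s)=W(s)$, then
\begin{equation}\label{eq:duhamel}
\norm{W(t)-Z(t)}_H\le\Bigl|\int_s^t\norm{F(t')}\,dt'\Bigr|,\qquad t\ge0 .
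\end{equation}
\end{lemma}

\begin{proof}
A nonexpansive self-map of a Hilbert space with a bounded orbit has a fixed point \cite{BP}. Applied to the period map, this gives $p$. The remaining claims follow from \eqref{eq:energy}, the pointwise inequality $F^2\le LFw_t$, and Duhamel's formula.
\end{proof}

\section{Model problem: the string}\label{sec:string}

We use two features of one dimension. The Riemann invariants obey a maximum principle, as in \cite{HarauxLp}. Moreover, oscillations along the two families of characteristics are independent, a familiar fact in compensated compactness \cite{Tartar}. Together they let us truncate an almost undamped wave into an exactly undamped one.

\begin{proof}[Proof of Theorem~\ref{thm:string}]
By scaling, take $\Om=(0,1)$. Let $p,w,F$ be as in Lemma~\ref{lem:massera}. It suffices to prove:
\begin{equation}\label{eq:claim}
\text{for every $\eps>0$ there is a free wave $z$ with }\ \limsup_{t\to\infty}\norm{W(t)-Z(t)}_H\le\eps .
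\end{equation}
Indeed, if $S(t)$ is the unitary group of free waves, then \eqref{eq:claim} shows that $S(-t)W(t)$ is Cauchy as $t\to\infty$. By contraction and density, we may assume that $w_x(0)$ and $w_t(0)$ are bounded.

\step{Step 1: a uniform bound.}
Extend $w$ as an odd $2$-periodic function of $x$, and put $r=w_t+w_x$. The map $W\mapsto r/\sqrt2$ is an isometry of $H$ onto the functions of mean zero in $L^2(\R/2\Z)$, and $2w_t(t,x)=r(t,x)-r(t,-x)$. Write $F=aw_t$, where $a$ is measurable, even in $x$, and $0\le a\le L$. Then
\[
r_t-r_x+\frac L2\,r=\frac{L-a}2\,r(t,x)+\frac a2\,r(t,-x).
\]
The coefficients on the right are nonnegative and sum to $L/2$. Picard iteration along characteristics therefore gives $\norm{r(t)}_\infty\le\norm{r(0)}_\infty$.

\step{Step 2: the limiting oscillations are undamped.}
Put $r_n=r(nT,\cdot)$ and $G(t,x,s)=g(p_t(t,x)+s)-g(p_t(t,x))$. The free wave with initial invariant $r_n$ has velocity
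\[
v_n(t,x)=\tfrac12\bigl(r_n(t+x)-r_n(t-x)\bigr).
\]
By \eqref{eq:diss}, \eqref{eq:duhamel} and the periodicity of $p$, we have $G(t,x,v_n)\to0$ in $L^2((0,\tau)\times\Om)$ for every $\tau>0$.

A subsequence of the bounded sequence $r_n$ generates a Young measure $(\nu_\xi)$. This means that $h(\xi,r_n(\xi))$ converges weak-$*$ to $\int h(\xi,s)\,d\nu_\xi(s)$ for every bounded Carath\'eodory function $h$ \cite{Ball}. Testing with products and using the Stone--Weierstrass theorem, we see that $(r_n(\xi),r_n(\eta))$ generates $\nu_\xi\otimes\nu_\eta$ on $\R^2$. Hence, for almost every $(t,x)\in(0,\infty)\times\Om$,
\begin{equation}\label{eq:young}
G\bigl(t,x,\tfrac12(s-s')\bigr)=0\qquad\text{for all }s\in\operatorname{supp}\nu_{t+x},\quad s'\in\operatorname{supp}\nu_{t-x}.
\end{equation}
Let $I_\xi$ be the convex hull of $\operatorname{supp}\nu_\xi$; its endpoints are measurable in $\xi$. The zero set of $G(t,x,\cdot)$ is an interval, so \eqref{eq:young} holds for all $s\in I_{t+x}$ and $s'\in I_{t-x}$.

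\step{Step 3: truncation.}
Let $\tilde r_n(\xi)$ be the point of $I_\xi$ nearest to $r_n(\xi)$. Since $\nu_\xi$ is carried by $I_\xi$, we have $r_n-\tilde r_n\to0$ in $L^2$ along the subsequence. Let $z_n$ be the free wave whose initial invariant is $\tilde r_n$ minus its mean. Then $\norm{W(nT)-Z_n(0)}_H\to0$.

The velocity of $z_n$ is $\frac12(\tilde r_n(t+x)-\tilde r_n(t-x))$, so Step~2 gives $g(p_t+\partial_tz_n)=g(p_t)$ almost everywhere in $(0,\infty)\times\Om$. Thus $p+z_n$ solves \eqref{eq:main}. So does $u(nT+\cdot)$, and therefore
\[
\sup_{t\ge0}\norm{W(nT+t)-Z_n(t)}_H\le\norm{W(nT)-Z_n(0)}_H\to0 .
\]
This proves \eqref{eq:claim}.
\end{proof}

\section{Hidden modes: stacking and the cascade}\label{sec:cascade}

We now prove Theorem~\ref{thm:cascade}. Rescaling $t$, $x$ and $u$, and replacing $u$ by $-u$ if necessary, we may assume that
\[
T=2\pi,\qquad g=0\ \text{ on }[-\gamma,1],\qquad g>0\ \text{ on }(1,\infty),\qquad 0<\gamma\le1 .
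\]
The sampled frequencies are then the integers.

\subsection{The hidden branch}
Let $Q=(0,2\pi)\times(0,\pi)$. Our reference box is $Q$ for $N=2$, $Q\times(0,\pi)$ for $N=3$, and $Q\times Q\times(0,\pi)^{N-4}$ for $N\ge4$. Let $B$ be the closed unit ball about its center, and put $\Gamma=B\cap\{x_1=\pi\}$.

A \emph{configuration} consists of a bounded domain $\Om$ containing the concentric ball of radius $3/2$, and a vector $a\in(0,\infty)^N$. Its operator is $A=-\sum a_j\partial_j^2$ with Dirichlet conditions. We work with $A$ in place of $-\Delta$, and with the corresponding energy norm. A final rescaling of the axes turns $A$ into $-\Delta$. Extending by zero, we regard $A^{-1}$ as an operator on $L^2(\R^N)$. The distance between two configurations is $\abs{a-a'}+\norm{A^{-1}-A'^{-1}}$. Eigenfunctions are normalized in $L^2$.

\begin{lemma}[Continuity]\label{lem:cont}
Suppose that configurations with operators $A_j$ converge to one with operator $A$. Then $h(A_j)\to h(A)$ in norm for every continuous $h$ on $[0,\infty)$ that vanishes at infinity. A simple eigenpair $(\Lambda,\varphi)$ of $A$ continues to simple eigenpairs $(\Lambda_j,\varphi_j)$ of $A_j$. These satisfy $\Lambda_j\to\Lambda$, $\varphi_j\to\varphi$ in $L^2$ and uniformly on $B$, and $\limsup\norm{\varphi_j}_\infty\le\norm\varphi_\infty$.
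\end{lemma}

\begin{proof}
All but the last claim follow from norm convergence of compact self-adjoint operators and interior elliptic estimates. The Dirichlet heat kernel is dominated by the heat kernel of $\R^N$, so for $t>0$
\[
\norm{\varphi_j}_\infty=e^{t\Lambda_j}\norm{e^{-tA_j}\varphi_j}_\infty\le e^{t\Lambda_j}\bigl(\norm\varphi_\infty+Ct^{-N/4}\norm{\varphi_j-\varphi}\bigr).
\]
Let $j\to\infty$, and then $t\to0$.
\end{proof}

\begin{definition}[Hidden mode]
An eigenfunction $\varphi$ is \emph{$\eta$-hidden} if
\[
\norm\varphi_\infty<1,\qquad \abs{\varphi(x)}<\abs{x_1-\pi}+\eta\ \text{ on }B,\qquad \varphi\not\equiv0\ \text{ on }\Gamma .
\]
\end{definition}

The first condition keeps small multiples of the mode inside the dead zone. It excludes the ellipse modes of \cite{MSW}, which concentrate. The other two conditions say that the mode is almost, but not entirely, invisible from $\Gamma$.

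In the Appendix we define a family of configurations, each \emph{tuned} to a pair $(n,n')$ of positive integers with $n'\in4n\N$. We also define their \emph{$\delta$-modifications}. For a configuration tuned to $(n,n')$, the numbers $n^2$ and $n'^2$ are simple eigenvalues, and a $\delta$-modification lies at distance less than $\delta$. Beyond this, we use only the following proposition.

\begin{proposition}[Tuning]\label{prop:tuning}
Let $N\ge2$ and $\delta,\eta,R>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a configuration, tuned to some pair $(n_0,n_1)$, whose eigenfunction for $n_1^2$ is $1$-hidden.
\item A configuration tuned to $(n_0,n)$ has a $\delta$-modification, tuned to some pair $(n,n')$, whose eigenfunction for $n'^2$ is $\eta$-hidden.
\item A configuration tuned to $(n,n')$ has a $\delta$-modification, tuned to $(n,n')$, with no other eigenvalue of the form $\nu^2$ with $\nu\in\N$ and $\nu\le R$.
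\item Any sequence of successive modifications, each small enough in terms of its predecessors, converges to a configuration whose domain is of the kind described in Theorem~\ref{thm:cascade}.
\end{enumerate}
\end{proposition}

\subsection{Stacking the spikes}\label{sec:stack}

\begin{lemma}[Spikes]\label{lem:spike}
Let $N\ge2$ and $\eps>0$, and let $O\subset\R\times\R^N$ be a ball with center $X$. There is $p_*\in C_c^\infty(O)$ such that $-\gamma/2\le\partial_tp_*\le1$, $\partial_tp_*=1$ near $X$, and all derivatives of $p_*$ of order at most $N/2+1$ have norm at most $\eps$ in $L^\infty(\R;L^2(\R^N))$.
\end{lemma}

\begin{proof}
Fix a smooth $\Theta(t,x)$ supported in the open unit ball, with $-\gamma/2\le\partial_t\Theta\le1$, and with $\Theta=t$ on a ball of some radius $\sigma\in(0,1)$ about $0$. A product of a function of $t$ and a cutoff in $x$ will do. We may assume that $O$ has radius $\rho\le1$. Put
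\[
p_*=\frac1J\sum_{j=1}^J r_j\,\Theta\Bigl(\frac{\cdot-X}{r_j}\Bigr),\qquad r_j=\rho\sigma^j .
\]
The conditions on $\partial_tp_*$ hold. A derivative of order $d$ of the $j$th summand has norm at most $Cr_j^{N/2+1-d}$. For $d\le1$ these bounds are summable. For $2\le d\le N/2+1$ they are bounded, and the derivatives are supported in nonoverlapping shells. All the norms in question are therefore $O(J^{-1/2})$.
\end{proof}

Put $\alpha=\gamma/4$. The construction proceeds in \emph{stages} $k=1,2,\dots$, and stage $k$ consists of $\ell_k$ \emph{steps}. We number all steps consecutively by $i=1,2,\dots$. For the steps of stage $k$ we put $\beta_i=\pi/(2\ell_k)$ and let $\theta_i$ run through $0,\beta_i,\dots,\frac\pi2-\beta_i$. The $\ell_k$ are fixed so large that
\begin{equation}\label{eq:sum}
5\sum_i\beta_i^2=\frac{5\pi^2}4\sum_k\frac1{\ell_k}\le\frac{\alpha^2}{16}.
\end{equation}
We shall select integers $n_k$ and simple eigenpairs $(\Lambda_k,\varphi_k)$. For a step $i$ of stage $k$, write
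\[
z_i=\cos\theta_i\,\varphi_k+\sin\theta_i\,\varphi_{k+1},\qquad
y_i=-\sin\theta_i\,\varphi_k+\cos\theta_i\,\varphi_{k+1},
\]
and put $e_k(t,x)=\cos(n_kt)\varphi_k(x)$. For every $i$, including the last step of a stage,
\begin{equation}\label{eq:rotate}
z_{i+1}=\cos\beta_i\,z_i+\sin\beta_i\,y_i .
\end{equation}

The configuration will be modified infinitely often, in the manner of Anosov and Katok \cite{AK}. The symbols $\Lambda_k,\varphi_k,e_k,z_i,y_i$ refer to the continued eigenpairs of the current configuration. All other quantities stay fixed once chosen. By Lemma~\ref{lem:cont}, each strict inequality and each hiddenness property obtained below holds on a closed ball of configurations around the current one. \emph{We always take later modifications so small that they stay in these balls and that Proposition~\ref{prop:tuning}\textup{(iv)} applies.} All these conditions then hold in the limit.

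We start from Proposition~\ref{prop:tuning}(i). Since $\varphi_1$ is analytic, we can choose its sign and a point $\xi_0\in\Gamma$, within $1/4$ of the center of $B$, so that $\varphi_1(\xi_0)<0$.

\step{Opening stage $k$.}
The configuration is tuned to $(n_{k-1},n_k)$, and $\varphi_k(\xi_{k-1})<0$. Each step $j$ of an earlier stage has produced a number $h_j>0$. Apply Proposition~\ref{prop:tuning}(ii) to obtain $n_{k+1}$ and an $\eta_{k+1}$-hidden mode $\varphi_{k+1}$, where
\begin{equation}\label{eq:eta}
\eta_{k+1}\le h_j/4\qquad\text{for all steps $j$ of the stages before $k$.}
\end{equation}
By analyticity, we can choose the sign of $\varphi_{k+1}$ and a point $\xi_k\in\Gamma$ with $\abs{\xi_k-\xi_{k-1}}<2^{-k-2}$ at which $\varphi_k$ and $\varphi_{k+1}$ are both negative. Since $n_{k+1}\in4n_k\N$,
\[
(e_k,e_{k+1})\Bigl(\frac\pi{2n_k}+s,\ \xi_k\Bigr)=\bigl(\abs{\varphi_k(\xi_k)}\sin n_ks,\ -\abs{\varphi_{k+1}(\xi_k)}\cos n_{k+1}s\bigr).
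\]
Let $s$ range over $[0,\pi/(2n_{k+1}))$. For the steps $i$ of this stage we find distinct times $\tau_i\in[\frac{\pi}{2n_k},\frac{5\pi}{8n_k})$ at which this vector equals $c_i(\sin\theta_i,-\cos\theta_i)$, with $0<c_i\le\sqrt2$. Put
\[
X_i=(\tau_i,\xi_k),\qquad h_i=c_i\beta_i\in(0,1).
\]
From now on we retain, at each of these points $X_i$, the inequality
\begin{equation}\label{eq:C1}
\bigl|(e_k,e_{k+1})-c_i(\sin\theta_i,-\cos\theta_i)\bigr|<h_i/2 .
\end{equation}
We then carry out the steps of stage $k$ in order. Each step has three parts.

\step{Step $i$: the spike.}
Each earlier step $j$ has produced a time $S_j$. Choose a closed space-time ball $O_i$ about $X_i$, of radius $\rho_i\le h_i/4$, on which \eqref{eq:C1} holds. We take the radii so small that the balls of this stage are disjoint and lie in $\{\frac\pi{4n_k}<t<\frac\pi{n_k}\}$, and that
\begin{equation}\label{eq:late}
L\,\bigl|\{x\in\R^N:\abs x\le\rho_i\}\bigr|^{1/2}\le2^{-i}\beta_j^2/S_j\qquad\text{for }1\le j<i .
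\end{equation}
Let $p_i$ be given by Lemma~\ref{lem:spike} on $O_i$, with $\eps2^{-i}$ in place of $\eps$. Choose $r_i>0$ so that $\partial_tp_i=1$ on the cylinder
\[
C_i=\{\abs{t-\tau_i}\le r_i,\ \abs{x-\xi_k}\le r_i\}\subset O_i .
\]

\step{Step $i$: sampling.}
Let $\chi_i$ be the uniform probability density on $\{\abs{x-\xi_k}\le r_i\}$, and put
\[
m_i(\lambda)=\cos(\lambda\tau_i)\,\frac{\sin\lambda r_i}{\lambda r_i},\qquad
D_M(\lambda)=\frac1{2M+1}\sum_{\abs l\le M}\cos(2\pi l\lambda).
\]
Choose $R$ with $\abs{m_i(\lambda)}\norm{\chi_i}\le h_i/4$ for $\lambda\ge R$, and apply Proposition~\ref{prop:tuning}(iii). As $M\to\infty$, the functions $D_M$ converge boundedly to the indicator of $\Z$. Hence
\[
(m_iD_M)(\sqrt A)\chi_i\ \longrightarrow\ \sum_{\nu\in\N}m_i(\nu)\Pi_\nu\chi_i\qquad\text{in }L^2,
\]
where $\Pi_\nu$ is the orthogonal projection onto $\ker(A-\nu^2)$. In this sum, the coefficients of $\varphi_k$ and $\varphi_{k+1}$ are the averages of $e_k$ and $e_{k+1}$ over $C_i$. By \eqref{eq:C1}, these two terms together differ from $-c_iy_i$ by less than $h_i/2$. The other terms have $\nu>R$, and their sum has norm at most $h_i/4$. We can therefore fix $M_i$ with
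\begin{equation}\label{eq:C2}
\bigl\|(m_iD_{M_i})(\sqrt A)\chi_i+c_iy_i\bigr\|<h_i .
\end{equation}

\step{Step $i$: the waiting time.}
Choose an integer $J_i$ so large that $\varrho_i=(2\pi(2M_i+1)L/J_i)^{1/2}$ satisfies
\begin{equation}\label{eq:J}
\varrho_i\Bigl(\norm{\chi_i}+\frac{\norm{\chi_i}_\infty}{r_i\,g(1+h_i)}\Bigr)\le h_i .
\end{equation}
Put $S_i=S_{i-1}+2\pi(2M_i+1)J_i$, with $S_0=\pi$. Finally, we retain
\begin{equation}\label{eq:C3}
\abs{\Lambda_k-n_k^2}<\beta_i^2/S_i,\qquad\abs{\Lambda_{k+1}-n_{k+1}^2}<\beta_i^2/S_i ,
\end{equation}
whose left sides vanish at this moment. This ends step $i$.

\smallskip
From now on $(\Om,a)$ is the limiting configuration. The $\varphi_k$ belong to distinct eigenvalues, so they are orthonormal. Define $2\pi$-periodic functions by
\[
p(t,x)=\sum_i(1-h_i)\bigl(p_i(t,x)-p_i(-t,x)\bigr)\quad(\abs t\le\pi),\qquad f=p_{tt}+Ap .
\]
The balls $O_i$ and their reflections in $t=0$ are disjoint, lie in $(-\pi,\pi)\times B$, and shrink to the point $(0,\lim\xi_k)$. By Lemma~\ref{lem:spike}, $p\in C^2(\R;L^2)\cap C^1(\R;H^1_0)\cap C(\R;H^2_0)$, the force $f$ has the regularity stated in the theorem, and $\sup_t\norm{f(t)}\le C\eps$.

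The velocity $p_t$ is even in $t$ and takes values in $[-\gamma/2,1]$, so $g(p_t)=0$. Thus $p$ is a periodic solution. By Lemma~\ref{lem:massera}, this proves Theorem~\ref{thm:cascade}(i).

\subsection{Proof of the loss of compactness}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:cascade}(ii)}]
Let $u=p+w$ be the solution with $W(0)=(0,\alpha\varphi_1)$. Then $w_{tt}+Aw=-F$ with $F=g(p_t+w_t)$. Lemma~\ref{lem:massera} gives $\norm{W(t)}_H\le\alpha\le\frac14$ and $\int_0^\infty\norm F^2\le L$.

\step{Step 1: each spike is eventually obeyed.}
We claim that for every $i$ there is $t_i\in(S_{i-1},S_i)\cap2\pi\Z$ with
\begin{equation}\label{eq:obey}
\ip{w_t(t_i)}{y_i}\ge-4\beta_i .
\end{equation}
Divide $(S_{i-1},S_i)$ into $J_i$ intervals of length $2\pi(2M_i+1)$. Their midpoints lie in $2\pi\Z$. One of them, say $I$ with midpoint $t_i$, satisfies $\int_I\norm F^2\le L/J_i$, and hence $\int_I\norm F\le\varrho_i$.

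Let $\mu$ be the uniform probability density on the union of those $2\pi\Z$-translates of $C_i$ and of its reflection that lie over $I$. Then $\mu\le\norm{\chi_i}_\infty/r_i$, and $p_t=1-h_i$ on the support of $\mu$. There, $w_t>2h_i$ implies $F\ge g(1+h_i)$. Since $Fw_t\ge0$ everywhere, we obtain
\[
w_t\le2h_i+\frac{Fw_t}{g(1+h_i)}\qquad\text{on the support of }\mu .
\]
Let $v$ be the velocity of the free wave that agrees with $W$ at time $t_i$. By \eqref{eq:duhamel} and \eqref{eq:J},
\[
\iint\mu v\le\iint\mu w_t+\varrho_i\norm{\chi_i}\le3h_i .
\]
On the other hand, $v(t_i+s)=\cos(s\sqrt A)w_t(t_i)-\sqrt A\sin(s\sqrt A)w(t_i)$. The density $\mu$ is the product of $\chi_i$ and an even function of $s$ whose cosine transform is $m_iD_{M_i}$. So \eqref{eq:C2} gives
\[
\iint\mu v=\bigl\langle w_t(t_i),(m_iD_{M_i})(\sqrt A)\chi_i\bigr\rangle\ge-c_i\ip{w_t(t_i)}{y_i}-h_i .
\]
Since $h_i=c_i\beta_i$, the claim follows.

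\step{Step 2: later modes are hidden from earlier spikes.}
For a step $i$ of stage $k$, define the periodic comparison function
\[
\zeta_i=\alpha\Bigl(\cos\theta_i\,\frac{\sin n_kt}{n_k}\,\varphi_k+\sin\theta_i\,\frac{\sin n_{k+1}t}{n_{k+1}}\,\varphi_{k+1}\Bigr).
\]
Its velocity is $\alpha(\cos\theta_i\,e_k+\sin\theta_i\,e_{k+1})$, and its state at times in $2\pi\Z$ is $(0,\alpha z_i)$. We claim that, for all $t$,
\begin{equation}\label{eq:residual}
\bigl\|\partial_t^2\zeta_i+A\zeta_i+g(p_t+\partial_t\zeta_i)\bigr\|\le2\beta_i^2/S_i .
\end{equation}
The linear terms contribute at most $\beta_i^2/S_i$, by \eqref{eq:C3}. Since $\abs{\partial_t\zeta_i}\le2\alpha=\gamma/2$, we have $p_t+\partial_t\zeta_i\ge-\gamma$ everywhere. For the same reason, the damping term vanishes outside the balls $O_j$, their reflections and their translates.

Let $j\le i$ be a step of stage $l$. On $O_j$, inequality \eqref{eq:C1} gives
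\[
\cos\theta\,e_l+\sin\theta\,e_{l+1}<c_j\sin(\theta_j-\theta)+h_j/2\le h_j/2\qquad\text{for }\theta_j\le\theta\le\pi/2 .
\]
In particular, $e_{l+1}<h_j/2$ on $O_j$. For $l'\ge l+2$, hiddenness and \eqref{eq:eta} give $\abs{e_{l'}}<\rho_j+\eta_{l'}\le h_j/2$ on $O_j$. Whether $k=l$ or $k>l$, it follows that $\partial_t\zeta_i\le h_j$ on $O_j$. Since $p_t\le1-h_j$ there, the damping term vanishes on $O_j$. By evenness and periodicity, it also vanishes on the images of $O_j$.

On the balls with $j>i$ and their images, the damping term is at most $L$. By \eqref{eq:late}, its norm is at most $\beta_i^2/S_i$. This proves \eqref{eq:residual}.

\step{Step 3: the solution follows the path.}
Put $t_0=0$ and $d_i(t)=\norm{W(t)-(\zeta_i,\partial_t\zeta_i)(t)}_H^2$, so that $d_1(t_0)=0$. Apply \eqref{eq:energy} to $u$ and $p+\zeta_i$. Since $\norm{w_t-\partial_t\zeta_i}\le2\alpha\le\frac12$, estimate \eqref{eq:residual} gives $d_i'\le2\beta_i^2/S_i$. Hence
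\[
d_i(t_i)\le d_i(t_{i-1})+2\beta_i^2 .
\]
At time $t_i$ we change the comparison function. By \eqref{eq:rotate} and \eqref{eq:obey},
\begin{align*}
d_{i+1}(t_i)-d_i(t_i)&=2\alpha\ip{w_t(t_i)}{z_i-z_{i+1}}\\
&=2\alpha(1-\cos\beta_i)\ip{w_t(t_i)}{z_i}-2\alpha\sin\beta_i\,\ip{w_t(t_i)}{y_i}\\
&\le\alpha^2\beta_i^2+8\alpha\beta_i^2\le3\beta_i^2 .
\end{align*}
Thus a rotation by the angle $\beta_i$ costs at most $5\beta_i^2$. By \eqref{eq:sum}, $d_i(t_{i-1})\le\alpha^2/16$ for all $i$. Taking for $i$ the first step of stage $k$, we obtain times $T_k\in2\pi\Z$ with
\[
\norm{U(T_k)-P(0)-(0,\alpha\varphi_k)}_H\le\alpha/4,\qquad k=1,2,\dots
\]

\step{Step 4: conclusion.}
Let $\tilde u$ be any solution with $\norm{\tilde U(0)-U(0)}_H<\alpha/4$. By contraction, it satisfies the last estimate with $\alpha/2$ on the right. Since the $\varphi_k$ are orthonormal,
\[
\norm{\tilde U(T_k)-\tilde U(T_l)}_H\ge(\sqrt2-1)\alpha\qquad\text{for all }k\ne l .
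\]
So $\tilde u$ is a cascade.
\end{proof}

\section{Conclusions and perspectives}\label{sec:conclusions}

For a periodically forced string, resonance is the only obstruction to recurrence. In higher dimensions there is a second one. The damping can move energy through the spectrum while removing almost none of it. The force responsible may be arbitrarily small, although without it every orbit would be precompact.

The mechanism is close to that of \cite{MSW}. There, hidden modes on the sampling lattice are driven directly, and the energy grows. Here they are coupled in consecutive pairs through the damping, and the energy stays bounded but leaves every finite range of frequencies.

Theorems~\ref{thm:string} and~\ref{thm:cascade} settle the problem as it is posed in \cite{HarauxList}. Several narrower questions remain. Our domains are specially tuned and are not smooth, and we do not know whether cascades occur on smooth or convex domains. Our forces have finite regularity, which increases with the dimension. Finally, the construction needs a dead zone around the origin, so it does not decide the particular case $g(v)=v^+$ when $N\ge2$.

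\appendix
\section{Proof of Proposition~\ref{prop:tuning}}

We start from explicit bouncing-ball eigenfunctions of planar domains with rational heights, which are familiar from the study of pseudointegrable billiards \cite{RB}. We perturb them so that they become slightly visible, and we tune them by changing the coefficients $a$.

In each dimension we shall specify \emph{admissible} configurations, their modifications, and certain simple eigenvalues called \emph{marked}. ``Tuned to $(n,n')$'' will mean that the configuration is admissible, that $n'\in4n\N$, that $n^2$ and $n'^2$ are marked, and that one further condition holds. We prove (ii) for every admissible configuration with a marked eigenvalue $n^2$. The lowest eigenvalue is always marked, and it equals $1$ for a suitable $a$. So (i) needs no separate proof.

\subsection{Planar domains and exact modes}
In the plane we use coordinates $(x,y)$ and write $E(\psi)=(\norm{\psi_x}^2,\norm{\psi_y}^2)$. A simple eigenvalue with eigenfunction $\varphi$ is analytic in $a$, with gradient $E(\varphi)$.

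A \emph{slit} is a closed horizontal segment in $Q\cap\{x<1\}$. We consider $Q$ minus finitely many disjoint slits, and the L-shaped domain
\[
Q_b=Q\cup\bigl((-\pi,0]\times(0,b)\bigr),\qquad0<b<\pi .
\]
The \emph{heights} of such a domain are the ordinates of its slits, or the number $b$. A height is \emph{rational} if it lies in $\pi\Q$. If $\sin mb=0$ for every height $b$, then the normalized multiple $\sigma_m$ of $\sin x\sin my$ is an eigenfunction with eigenvalue $a_1+a_2m^2$. It satisfies
\[
E(\sigma_m)=(1,m^2),\qquad\abs{\sigma_m}\le\tfrac12\min\{1,\abs{x-\pi}\}.
\]

Moving or dilating an obstacle, or changing $b$, is achieved by a diffeomorphism close to the identity. Hence $A^{-1}$ depends continuously on these parameters and on $a$. When one parameter varies, the pulled-back problem is analytic. By the Rellich--Kato theorem \cite[Chapter VII]{Kato}, the eigenvalues, with multiplicity, and an orthonormal eigenbasis can then be enumerated by branches that are analytic in the parameter.

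\begin{lemma}[Visibility]\label{lem:visible}
Let $\varphi$ be an eigenfunction of one of these domains, with $\int_Q\varphi\sin x\sin my\ne0$. If $\sin mb\ne0$ for some height $b$, then $\varphi$ does not vanish identically on any segment of $\{x=\pi\}$.
\end{lemma}

\begin{proof}
Otherwise, by analyticity, $\varphi$ is a Dirichlet eigenfunction of $(\pi,2\pi)\times(0,\pi)$. It is then a finite sum $\sum c_{jl}\sin jx\sin ly$ over pairs with $a_1j^2+a_2l^2$ equal to the eigenvalue. This formula extends to the whole domain, so $c_{1m}\ne0$. The sum vanishes on a boundary segment at height $b$, hence on the whole line $y=b$. But the coefficient of $\sin x$ on that line is $c_{1m}\sin mb\neq0$.
\end{proof}

Lemmas~\ref{lem:cont} and~\ref{lem:visible} give the following rule.
\begin{quote}
(H) \emph{Suppose that the eigenvalue of $\sigma_m$ is simple. After any sufficiently small perturbation that creates a height with $\sin mb\ne0$, the continued eigenfunction is $\eta$-hidden.}
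\end{quote}
Hiddenness is preserved under multiplication by an eigenfunction in further variables whose supremum norm is less than $1$.

\subsection{Small obstacles}
The next expansion is of a classical type; compare \cite{Courtois}. We prove it because the coefficients must vary together with the domain.

\begin{lemma}\label{lem:small}
Let $\Om\subset\R^2$ be a bounded domain and $\xi\in\Om$. Let $K_\eps$ be the closed horizontal segment, or the closed square, with center $\xi$ and width $2\eps$. There are positive numbers $\kappa=\kappa_\eps\to0$ with the following property, uniformly for $d$ in bounded subsets of $\R^2$. The operator $A_{\eps,d}$ on $\Om\setminus K_\eps$ with coefficients $a+\kappa d$ satisfies $A_{\eps,d}^{-1}\to A^{-1}$ in norm. Its eigenvalues near an eigenvalue $\Lambda$ of $A$ are $\Lambda+\kappa\omega_j+o(\kappa)$, where the $\omega_j$ are the eigenvalues of the quadratic form
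\[
q_{\xi,d}(\psi)=\psi(\xi)^2+d\cdot E(\psi)\qquad\text{on }\ker(A-\Lambda).
\]
Eigenfunctions of simple eigenvalues converge in $H^1$.
\end{lemma}

\begin{proof}
Give $V=H^1_0(\Om)$ the norm $\norm v_V^2=a\cdot E(v)$. Let $\Pi$ be the projection onto the orthogonal complement of $H^1_0(\Om\setminus K_\eps)$. Fix $\chi\in C_c^\infty(\Om)$ equal to $1$ near $\xi$, and put $\kappa=\norm{\Pi\chi}_V^2$. Logarithmic cutoffs show that $\kappa\to0$. Since $\Pi\chi=1$ on a segment of length $2\eps$, the trace inequality $H^1(\R^2)\to L^4(\R)$ gives $\kappa\ge c\eps^{1/2}$.

Let $\norm h\le1$ and $v=A^{-1}h$. Then $A_{\eps,0}^{-1}h=v-\Pi v$, so $\ip{A_{\eps,0}^{-1}h}h=\ip vh-\norm{\Pi v}_V^2$. Near $\xi$, the function $v$ is bounded in $H^2$, hence in $W^{1,4}$ and $C^{1/2}$. Let $\chi_\eps$ be a cutoff at scale $\eps$ that equals $1$ near $K_\eps$. Then
\[
\norm{\Pi v-v(\xi)\Pi\chi}_V\le\norm{\chi_\eps(v-v(\xi))}_V\le C\eps^{1/2}=o(\kappa^{1/2}).
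\]
Thus $\norm{\Pi v}_V^2=\kappa v(\xi)^2+o(\kappa)$. Replacing $a$ by $a+\kappa d$ changes the quadratic form of the inverse by $-\kappa\,d\cdot E(v-\Pi v)+O(\kappa^2)$. Altogether, uniformly in $h$,
\[
\ip{A_{\eps,d}^{-1}h}h=\ip{A^{-1}h}h-\kappa\bigl(v(\xi)^2+d\cdot E(v)\bigr)+o(\kappa).
\]
First-order perturbation theory for compact self-adjoint operators now gives the eigenvalues. Simple eigenfunctions converge in $L^2$ and their energies converge, so they converge in $V$.
\end{proof}

The next lemma obtains a generic property by analytic continuation to a degenerate limit, as in \cite{HJ,PS}.

\begin{lemma}[Generic spectrum]\label{lem:generic}
Let $a_1/a_2$ be irrational, and consider the domains $Q\setminus K_\eps$ with $K_\eps\subset Q$. For every center $\xi$, the spectrum is simple for all but countably many $\eps$. Given a countable field $\mathbb K\subset\R$, there is a dense set of centers for which the eigenvalues are also linearly independent over $\mathbb K$ for all but countably many $\eps$.
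\end{lemma}

\begin{proof}
The spectrum of $Q$ is simple. Its eigenfunctions $\psi_j$ are products of sines, and their squares are linearly independent. By analyticity and Baire's theorem, the numbers $\psi_j(\xi)^2$ are independent over $\mathbb K$ for a dense set of $\xi$.

Each analytic branch $\Lambda_j(\eps)$ is piecewise an ordered eigenvalue, so it is nondecreasing and has a limit as $\eps\to0$. By Lemma~\ref{lem:small}, different branches tend to different eigenvalues of $Q$, and
\[
\Lambda_j(\eps)=\Lambda_j(0)+\kappa_\eps\psi_j(\xi)^2+o(\kappa_\eps).
\]
So no two branches coincide. For the centers above, no nontrivial finite $\mathbb K$-linear combination of branches vanishes identically. There are countably many such analytic functions, and each has at most countably many zeros.
\end{proof}

\subsection{Dimension two}
A configuration is admissible if $\Om$ is $Q$ minus finitely many disjoint slits of rational height. A $\delta$-modification is an admissible configuration at distance less than $\delta$, obtained by changing $a$ and adding finitely many slits in $\{x<\delta\}$. A simple eigenvalue with eigenfunction $\varphi$ is marked if the continuous function
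\[
\Phi(y)=\int_0^{2\pi}\varphi(x,y)\sin x\,dx
\]
is not identically zero. The further condition for being tuned is that the eigenfunctions $\varphi,\varphi'$ for $n^2,n'^2$ have linearly independent vectors $E(\varphi),E(\varphi')$.

\begin{lemma}\label{lem:squares}
On an admissible domain, three eigenfunctions with distinct eigenvalues have linearly independent squares.
\end{lemma}

\begin{proof}
Rescale the axes so that $A=-\Delta$. A relation between two squares would make the eigenfunctions proportional, by analyticity. After multiplication by constants, any other relation reads $u^2=v^2+w^2$. Then $v$ and $w$ vanish on the nodal set of $u$. They are therefore Dirichlet eigenfunctions of a nodal domain of $u$, on which $u$ is the ground state. Hence $\Lambda_v,\Lambda_w>\Lambda_u$.

Near the corner $(2\pi,0)$, odd reflection expands each eigenfunction in the functions $J_l(\sqrt\Lambda\,r)\sin l\vartheta$ with $l\ge2$ even, where $J_l$ is the Bessel function. If $l$ is the first index occurring in $u$, then
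\[
u=u_0r^l\Bigl(1-\frac{\Lambda_ur^2}{4(l+1)}\Bigr)\sin l\vartheta+u_1r^{l+2}\sin(l+2)\vartheta+O(r^{l+4}),\qquad u_0\ne0 .
\]
Since $\abs v,\abs w\le\abs u$, the functions $v$ and $w$ have expansions of the same form, possibly with vanishing coefficients. In $u^2=v^2+w^2$, compare the terms of order $r^{2l}$, and then the coefficients of $r^{2l+2}\sin^2l\vartheta$. This gives
\[
u_0^2=v_0^2+w_0^2,\qquad\Lambda_uu_0^2=\Lambda_vv_0^2+\Lambda_ww_0^2,
\]
which contradicts $\Lambda_v,\Lambda_w>\Lambda_u$.
\end{proof}

\step{Cutting and retuning.}
Let the configuration be tuned, and let $\xi\in\Om\cap\{x<\delta\}$ have rational height, where $\delta<1$. There is a unique $d(\xi)$ with $q_{\xi,d(\xi)}(\varphi)=q_{\xi,d(\xi)}(\varphi')=0$. Cut the slit $K_\eps$ at $\xi$. By Lemma~\ref{lem:small}, the shifts of the two eigenvalues, divided by $\kappa$, converge locally uniformly in $d$ to an invertible affine map that vanishes at $d(\xi)$. Brouwer's theorem gives $d_\eps\to d(\xi)$ for which both shifts are zero. For small $\eps$ the result is again tuned, and it is arbitrarily close to the original configuration.

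\begin{proof}[Proof of \textup{(iii)}]
Let $\nu^2\notin\{n^2,n'^2\}$, with $\nu\le R$, be an eigenvalue with an eigenfunction $\psi$. Write $E(\psi)=cE(\varphi)+c'E(\varphi')$. Then
\[
q_{\xi,d(\xi)}(\psi)=\psi(\xi)^2-c\,\varphi(\xi)^2-c'\varphi'(\xi)^2 .
\]
By Lemma~\ref{lem:squares} and analyticity, this is nonzero for some $\xi$ as above. Cutting and retuning there lowers the multiplicity of $\nu^2$. For small $\eps$ it raises none of the other finitely many multiplicities in question. Finitely many repetitions prove (iii).
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $n^2$ be marked, with eigenfunction $\varphi$. Choose a compact interval $Y\subset(0,\pi)$ that contains no height and on which $\Phi\ne0$. Decrease $\delta$ so that
\begin{equation}\label{eq:Phi}
\abs\Phi>\delta^2\norm\varphi_\infty\qquad\text{on }Y .
\end{equation}
This inequality survives the small changes made below, by Lemma~\ref{lem:cont} and convergence in $H^1$.

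\step{Step 1: placing an exact mode on the lattice.}
Both components of $E(\varphi)$ are positive. So the eigenvalue stays equal to $n^2$ on a short curve through $a$, parametrized by $a_2$. Let $m$ be large, with $\sin mb=0$ for all heights $b$. Along the curve, $(a_1+a_2m^2)^{1/2}$ sweeps an interval whose length tends to infinity with $m$. We move to a point where it equals some $n'\in4n\N$.

For large $m$, the vectors $E(\varphi)$ and $(1,m^2)$ are independent, $3a_2m^2>a_1$, and $Y$ contains two consecutive points $b_1,b_2$ of $\frac\pi m\Z$.

\step{Step 2: making its eigenvalue simple.}
Suppose that $n'^2$ has an eigenfunction $\psi$ that is not a multiple of $\sigma_m$. Define $d^*$ by $d^*\cdot(1,m^2)=0$ and $d^*\cdot E(\varphi)=-1$. Cut a small slit at a point $\xi\in\Om\cap\{x<\delta\}$ of height $b_1$ or $b_2$, and take $d\in\R d^*$. Then $\sigma_m$ remains an eigenfunction for $n'^2$. By Lemma~\ref{lem:small} and the intermediate value theorem, some $d_\eps\to\varphi(\xi)^2d^*$ also keeps the eigenvalue $n^2$. The multiplicity of $n'^2$ drops, unless
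\begin{equation}\label{eq:bad}
\psi(\xi)^2=c\,\varphi(\xi)^2,\qquad\text{where }c=-d^*\cdot E(\psi).
\end{equation}

Suppose that \eqref{eq:bad} holds for all such $\xi$. Any slits already on the lines $y=b_1,b_2$ come from earlier repetitions of this step, so they lie in $\{x<\delta\}$. By analyticity, \eqref{eq:bad} therefore holds at all points of $\Om$ on both lines.

The function $\Psi(y)=\int_0^{2\pi}\psi\sin x\,dx$ is continuous and vanishes at $0$. It solves $\Psi''+m^2\Psi=0$ between consecutive points of $\frac\pi m\Z$, since these open strips contain no slits. So $\Psi(b_1)=0$. If $c>0$, then $\psi=\pm\sqrt c\,\varphi$ with a fixed sign on $\{y=b_1,\ x\ge\delta\}$, and \eqref{eq:Phi} gives the contradiction
\[
\abs{\Psi(b_1)}\ge\sqrt c\,\Bigl(\abs{\Phi(b_1)}-2\norm\varphi_\infty\int_0^\delta\sin x\,dx\Bigr)>0 .
\]
Hence $c\le0$, and $\psi$ vanishes on both lines. It is then a Dirichlet eigenfunction of the rectangle between them, whose eigenvalues are $a_1j^2/4+a_2l^2m^2$. Since $3a_2m^2>a_1$, only $(j,l)=(2,1)$ gives $n'^2$. So $\psi$ is a multiple of $\sigma_m$ on that rectangle, hence on $\Om$, which we excluded.

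Thus the multiplicity can be lowered. After finitely many cuts $n'^2$ is simple, and the configuration is tuned to $(n,n')$.

\step{Step 3: making it visible.}
Cut and retune once more, at a rational height $b$ with $\sin mb\ne0$, and apply (H).
\end{proof}

\begin{proof}[Proof of \textup{(iv)}]
Let the sizes of the modifications be summable, and so small that $a$ converges in $(0,\infty)^2$. The slits accumulate only on $\{x=0\}$, so $\Om=\bigcap\Om_i$ is open. It is connected because horizontal lines of irrational height meet no slit.

If $v\in\bigcap H^1_0(\Om_i)$, then cutting $v$ off near $x=0$ gives elements of $H^1_0(\Om)$. These converge to $v$ by Hardy's inequality. Hence $\bigcap H^1_0(\Om_i)=H^1_0(\Om)$, and for fixed $a$ the orthogonal projections of $H^1_0(Q)$ onto these spaces converge strongly. The inverses on $\Om_i$ are obtained by composing these projections with the inverse on $Q$, which is compact from $L^2$ to $H^1_0(Q)$. They therefore converge in norm. Their dependence on $a$ is locally Lipschitz, uniformly in $i$, and (iv) follows.
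\end{proof}

\subsection{Dimension three}
For $N\ge3$, the admissible configurations depend on finitely many parameters, which range over an open set. A $\delta$-modification changes both the parameters and the configuration by less than $\delta$. The further condition for being tuned is that $n^2$ and $n'^2$ are the only eigenvalues that are squares of integers. Parts (iii) and (iv) are then immediate, and only (ii) remains.

For $N=3$, the admissible domains are $(Q\setminus K)\times(0,\pi)$, where $K$ is a slit of any height. The eigenvalues are $\Lambda+a_3j^2$, where $\Lambda$ is a planar eigenvalue and $j\in\N$. A simple eigenvalue is marked if $j=1$.

\begin{proof}[Proof of \textup{(ii)}]
Let $n^2=\Lambda+a_3$ be marked. By Lemma~\ref{lem:generic}, a small change makes $a_1/a_2$ irrational, the height $b$ rational, and the planar spectrum simple. Take a large $m$ with $\sin mb=0$. Now change the slit slightly, so that $\sin mb\ne0$ and the planar eigenvalues are simple and independent over $\Q$. By (H), $\sigma_m$ continues to an $\eta$-hidden eigenfunction. Call its eigenvalue $\Lambda'$, and keep the name $\Lambda$ for the continuation of $\Lambda$.

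Let $n'$ be an element of $4n\N$ nearest to $\sqrt{\Lambda'}$, and put
\[
s=\frac{n'^2-n^2}{\Lambda'-\Lambda}=1+O(1/m).
\]
Replace $(a_1,a_2,a_3)$ by $(sa_1,sa_2,n^2-s\Lambda)$. This is a small change. It does not alter the two product eigenfunctions, and it gives them the eigenvalues $n^2$ and $n'^2$. Suppose that $s\Lambda''+(n^2-s\Lambda)j^2=\nu^2$ for a planar eigenvalue $\Lambda''$ and $j,\nu\in\N$. Then
\[
\Lambda''=j^2\Lambda+\frac{\nu^2-j^2n^2}{n'^2-n^2}\,(\Lambda'-\Lambda).
\]
Independence over $\Q$ forces $\Lambda''\in\{\Lambda,\Lambda'\}$. Summing the coefficients gives $j=1$.
\end{proof}

\subsection{Dimension four and higher}
Here the admissible domains are
\[
Q_b\times(Q\setminus K)\times(0,\pi)^{N-4},
\]
where $K$ is a closed square in $Q\cap\{x<1\}$. They are products of Lipschitz polygons and intervals, hence Lipschitz polyhedra. The ratio $a_3/a_4$ is a fixed irrational number. The coefficients $a_5,\dots,a_N$, if present, equal a fixed irrational $a_*\in(0,1/N)$.

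Let $\mu_1<\mu_2\le\cdots$ be the eigenvalues of the second factor. We require that $\mu_2$ is simple, and that the eigenfunctions for $\mu_1$ and $\mu_2$ have supremum norm less than $1$. By Lemmas~\ref{lem:cont} and~\ref{lem:small}, this condition is open and holds when $K$ is small.

The eigenvalues of the product are $\Lambda+\mu_j+a_*\abs l^2$, where $\Lambda$ is an eigenvalue of $Q_b$ and $l\in\N^{N-4}$. A simple one is marked if $j\in\{1,2\}$ and $l=(1,\dots,1)$.

\begin{lemma}\label{lem:L}
Fix a rational height $b$, the coefficient $a_2$, and a compact interval of positive values of $a_1$. Let $m$ be large, with $\sin mb=0$. Then the eigenvalue $a_1+a_2m^2$ of $Q_b$ is simple for all but countably many $a_1$ in that interval.
\end{lemma}

\begin{proof}
Otherwise two analytic branches are identically equal to $a_1+a_2m^2$. Differentiating in $a_1$, we find an eigenfunction $\psi$ for this eigenvalue that is not a multiple of $\sigma_m$ and satisfies $\norm{\psi_x}=\norm\psi$.

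On each of the rectangles $Q$ and $(-\pi,0)\times(0,b)$, expand $\psi=\sum_l\chi_l(x)\sin ly$. Here $l$ runs over $\N$ and $\frac\pi b\N$, respectively. Each $\chi_l$ vanishes at the outer end of its interval, and
\[
\chi_l''+k_l\chi_l=0,\qquad k_l=1+\frac{a_2}{a_1}(m^2-l^2).
\]
For $l=m$, the function $\chi_l$ is a multiple of $\sin x$, so $\int\chi_l'^2=\int\chi_l^2$. For $l\ne m$ we have $\abs{k_l}\ge cm$. Then $\chi_l$ is a sine or a hyperbolic sine with a large wave number, and $\int\chi_l'^2\ge2\int\chi_l^2$.

Since $\norm{\psi_x}=\norm\psi$, only $l=m$ occurs. So $\psi$ is a multiple of $\sigma_m$ on $Q$, and hence on $Q_b$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $n^2=\Lambda+\mu_\iota+(N-4)a_*$ be marked, and put $\iota'=3-\iota$. First make $b$ rational. Take a large $m$ with $\sin mb=0$, and change $a_1$ slightly so that the eigenvalue of $\sigma_m$ is simple, using Lemma~\ref{lem:L}. Then change $b$ slightly so that (H) applies. Now $Q_b$ has two simple eigenvalues $\Lambda$ and $\Lambda'$, the first continuing the original one and the second having an $\eta$-hidden eigenfunction.

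Let $\mathbb K$ be the field generated by $a_*$ and all eigenvalues of $Q_b$. By Lemma~\ref{lem:generic}, a small change of the square makes the $\mu_j$ simple and independent over $\mathbb K$.

Let $n'$ be an element of $4n\N$ nearest to $\sqrt{\Lambda'}$. Put $\omega=n^2-(N-4)a_*$ and $\omega'=n'^2-(N-4)a_*$, and solve
\[
s\Lambda+s'\mu_\iota=\omega,\qquad s\Lambda'+s'\mu_{\iota'}=\omega' .
\]
After division by $\Lambda'$, the second equation reads $s+O(m^{-2})s'=1+O(1/m)$. So the system is nonsingular, and $(s,s')$ is as close to $(1,1)$ as we wish. Multiply $(a_1,a_2)$ by $s$ and $(a_3,a_4)$ by $s'$. Then $n^2$ and $n'^2$ are eigenvalues, and the product eigenfunction for $n'^2$ is $\eta$-hidden.

Suppose that $s\Lambda''+s'\mu_j=\omega''$, where $\Lambda''$ is an eigenvalue of $Q_b$ and $\omega''=\nu^2-a_*\abs l^2$ with $\nu\in\N$. Then
\[
\det\begin{pmatrix}\Lambda&\mu_\iota&\omega\\ \Lambda'&\mu_{\iota'}&\omega'\\ \Lambda''&\mu_j&\omega''\end{pmatrix}=0 .
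\]
Expansion along the middle column gives a $\mathbb K$-linear relation among $\mu_\iota,\mu_{\iota'},\mu_j$. The cofactor of the last entry of that column is $\pm s'(\Lambda\mu_{\iota'}-\Lambda'\mu_\iota)\ne0$. Hence $j\in\{\iota,\iota'\}$.

If $j=\iota$, the coefficient of $\mu_{\iota'}$ must vanish. It equals $\Lambda\omega''-\Lambda''\omega=s'\mu_\iota(\Lambda-\Lambda'')$, so $\Lambda''=\Lambda$ and $\omega''=\omega$. Since $a_*$ is irrational, this gives $\nu=n$ and $l=(1,\dots,1)$. In the same way, $j=\iota'$ gives $\Lambda''=\Lambda'$, $\nu=n'$ and $l=(1,\dots,1)$. Thus $n^2$ and $n'^2$ are simple, and no other eigenvalue is the square of an integer.
\end{proof}

\end{document}
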